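\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}
\title{For which entropic indices is the Tsallis Statistic valid?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the entropic indices $q$ for which the Tsallis canonical ensemble reproduces the microcanonical one, for any number of integrals of motion. Without any scaling hypothesis, the valid indices form a half-line, and the canonical entropy is fixed, with explicit errors, by the geometry of the accessible states. Zero-order growth, proposed earlier as necessary for the Tsallis Statistic, turns out to be the condition for all $q>1$ to be valid at once. For systems with potential (power-law) growth we obtain the exact limit of the canonical entropy and a necessary and sufficient condition for equivalence. When the entropy is concave in the logarithms of the integrals, this condition is $q\le 1+1/(I\cdot\nabla S_B)$, together with a rule on the signs of the derivatives of $S_B$. The critical index can be smaller than one: for the Rydberg states of hydrogen it is $1/3$.
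\end{abstract}

\section{Introduction}

The Tsallis formalism \cite{T88,TMP} contains a parameter, the entropic index $q$, which it does not itself determine. A natural way to restrict it is to require that the $q$-canonical ensemble agree with the microcanonical one in the Thermodynamic Limit (ThL).

Vel\'azquez and Guzm\'an \cite{VG1} examined this requirement by steepest descent. They concluded that the Tsallis Statistic can hold only for one class of {\it bordering systems} (systems with non-exponential growth of the number of states), namely those whose observables have a {\it zero-order divergency}, slower than any power. They obtained the restriction $|(1-q)I\cdot\nabla S_B|<1$, and they listed the statistic of the systems with potential growth as unknown. In a later version \cite{VG2} they argued, by the same approximation, for potential growth with integrals of motion that do not scale.

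Toral and Salazar \cite{TS} compared the two ensembles numerically in Ising models, and found agreement for $q\le1$ and disagreement for $q>1$. Liu and Du \cite{LD} computed the fluctuations of gases and oscillators, and Parvan \cite{Par} obtained equivalence for gases by making $1/(q-1)$ extensive. Lutsko and Boon \cite{LB} showed that the mere existence of the distribution restricts classical Hamiltonian systems to $q<1+O(1/N)$. Related bounds in terms of the growth of the states density appear in \cite{T09,Rus}.

Another line of work selects the entropy by requiring that it be extensive \cite{TGS,HT,JJT}, which gives $q=1-1/\tau$ when $W\sim N^\tau$. On the rigorous side, large deviation theory gives exact equivalence criteria for the Boltzmann--Gibbs ensemble and its Gaussian-type generalizations, with observables that scale linearly \cite{EHT,CETT}.

These results leave the bordering systems undecided. A distribution may be normalizable and still miss the state to be described, and an extensive entropy does not imply equivalent ensembles. We know of no necessary and sufficient condition for these systems, in particular when several integrals of motion are present.

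Here we obtain such a condition. We first order the Tsallis ensembles and estimate their entropy for an arbitrary finite system (Results 1 and 2). We then identify the role of zero-order growth (Result 3), solve the potential case (Result 4), and compute its critical index (Result 5).

\section{The ensembles: their ordering and geometrical aspects}

Let $I=(I_1,\dots,I_n)$ be the integrals of motion, and put $m=n+1$. Let $\mu(A)$ be the phase volume, or the number of quantum states, with $I\in A$. We take $\mu$ finite on bounded sets and denote by $\Omega$ the closed convex hull of its support. We assume that $\Omega$ has interior points and contains no straight line. The second condition holds whenever the integrals are bounded below.

Put $\alpha=1/(1-q)$. A {\it $q$-ensemble} is a probability distribution $P=f\mu/Z$ with
\begin{equation}
f=\ell_+^{\alpha}\quad(q<1),\qquad f=e^{\ell}\quad(q=1),\qquad f=\ell^{\alpha}\quad(q>1),
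\label{f}
\end{equation}
where $\ell$ is an affine function of $I$ and $\ell_+=\max(\ell,0)$. For $q>1$ we require $\ell>0$ almost everywhere. This family contains the ensembles of \cite{VG1}, with any choice of the zero of the integrals, and those of \cite{TMP}.

Let $e_q(t)=[1+(1-q)t]^{\alpha}$ and $e_1(t)=e^t$. When the bracket is not positive, we set $e_q=0$ for $q<1$ and $e_q=\infty$ for $q>1$. For $J$ interior to $\Omega$, the {\it canonical entropy} is the generalized Legendre transform
\begin{equation}
\Sigma_q(J)=\inf_\beta\ \ln\int e_q[-\beta\cdot(I-J)]\,d\mu .
\label{Sigma}
\end{equation}
For $q\ne1$ this is the infimum of $\ln Z$ over all $\ell$ with $\ell(J)=1$.

Equation (\ref{Sigma}) has the usual thermodynamic meaning. Suppose that $q>0$ and that the infimum is attained where one may differentiate under the integral. Then $\int(I-J)e_q^{\,q}\,d\mu=0$, so $J$ is the normalized $q$-expectation of $I$. It follows that $\int(f/Z)^q d\mu=Z^{1-q}$, and the Tsallis entropy is $S_q=\ln_q e^{\Sigma_q}$ \cite{TMP}, where $\ln_q$ is the inverse of $e_q$. Thus comparing $S_q$ with $\ln_qW$, as in \cite{VG1}, amounts to comparing $\Sigma_q$ with $S_B=\ln W$. We use the latter form, because for $q>1$ the function $\ln_q$ is bounded above and hides any discrepancy.

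Equation (\ref{Sigma}) also has a direct statistical meaning: $e^{-\Sigma_q(J)}$ is the largest weight that a $q$-ensemble can give to a microstate with $I=J$. Hence, if $\Pi_q(A)$ is the supremum of $P(A)$ over all $q$-ensembles,
\begin{equation}
\Pi_q(A)\le\mu(A)\sup_{J\in A}e^{-\Sigma_q(J)} .
\label{Pi}
\end{equation}

We now compare different indices. The function $u\mapsto\ln(1+ut)$ is concave and vanishes at $u=0$, so $e_q(t)$ is nondecreasing in $q$. The same is then true of $\Sigma_q$. Next let $q'<q$ and $\alpha'=1/(1-q')$. The Beta and Gamma integrals give, with positive constants $C$,
\begin{align*}
\ell_+^{\alpha}&=C\int_0^\infty(\ell-t)_+^{\alpha'}\,t^{\alpha-\alpha'-1}dt &&(q'<q<1),\\
e^{\ell}&=C\int_{-\infty}^\infty(\ell-t)_+^{\alpha'}\,e^{t}\,dt &&(q'<q=1),\\
\ell^{\alpha}&=C\int_0^\infty e^{-t\ell}\,t^{-\alpha-1}dt &&(1=q'<q),\\
\ell^{\alpha}&=C\int_0^\infty(\ell+t)^{\alpha'}\,t^{\alpha-\alpha'-1}dt &&(1<q'<q).
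\end{align*}
Thus every $q$-ensemble is a mixture of $q'$-ensembles, passing through the index $1$ if necessary. A mixture cannot give a set more probability than all of its components do. We obtain:

\medskip\noindent{\bf Result 1.} {\it For every system, $\Sigma_q(J)$ is nondecreasing in $q$, and $\Pi_q(A)$ is nonincreasing in $q$.}\medskip

The ingredients of this argument are known. The first identity is familiar from multiply monotone functions \cite{Wil}, and the third is the basis of superstatistics \cite{BC}. For $n=1$ and $q\le1$, Eq.~(\ref{Sigma}) is essentially the tail bound of Pinelis \cite{Pin}, who notes its monotonicity.

The geometry of the problem is contained in the set
\[
\mathcal B(J)=\{\ell\ \text{affine}:\ \ell\ge0\ \text{on }\Omega,\ \ell(J)=1\}.
\]
Up to a reflection, it is the polar body of $\Omega-J$. Under our assumptions it is compact, convex and $n$-dimensional. For $I\in\Omega$ we define
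\begin{equation}
M(I)=\max_{\ell\in\mathcal B(J)}\ell(I)\ \ge 1 .
\end{equation}
The number $\ln M(I)$ is the Funk distance from $I$ to $J$ in $\Omega$. We also let $U_\varepsilon(J)$ be the set of $J'$ such that $|\ell(J')-1|\le\varepsilon$ for all $\ell\in\mathcal B(J)$. These are the states within relative distance $\varepsilon$ of $J$. Both notions are invariant under affine changes of the integrals.

Consider now a sequence of systems, with states $J_N$, microcanonical entropies $S_B$, and an entropy scale $a_N\to\infty$. We call the ensembles {\it equivalent} if
\begin{equation}
\Sigma_q(J'_N)\le S_B+o(a_N)\quad\text{for some }J'_N\in U_{\varepsilon_N}(J_N),\ \varepsilon_N\to0 .
\label{equiv}
\end{equation}
This asks the $q$-ensemble to reach the microcanonical weight $1/W$, to leading order. For the systems of Sec.~3.3 we shall see that the opposite inequality is automatic, and that (\ref{equiv}) is also a statement about probabilities.

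By Result 1, {\it the valid indices always form a half-line bounded on the right}, unless they are all the indices or none. In particular, equivalence never selects a single index, and $q>1$ is valid only where Boltzmann--Gibbs is valid.

\section{The Legendre formalism}

We begin with estimates that hold for every system. We then apply them to the bordering systems, first with bounded error and then in the ThL.

\subsection{The case of arbitrary systems}

We use the Minkowski--Radon inequality \cite{BF}: a nonnegative affine function on an $n$-dimensional convex body takes at the centroid at least $1/(n+1)$ of its maximum. Let $\ell_*$ be the centroid of $\mathcal B(J)$. Applying the inequality to the function $\ell\mapsto\ell(I)$ gives
\begin{equation}
M/m\le\ell_*\le M\quad\text{on }\Omega .
\label{centroid}
\end{equation}

Let $q>1$, so that $\alpha<0$. Any $\ell$ with $\ell(J)=1$ and finite $Z$ belongs to $\mathcal B(J)$, and therefore $\ell^\alpha\ge M^\alpha$. On the other hand $\ell_*^\alpha\le m^{|\alpha|}M^\alpha$. Hence
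\begin{equation}
\int M^\alpha d\mu\ \le\ e^{\Sigma_q(J)}\ \le\ m^{|\alpha|}\int M^\alpha d\mu .
\label{big}
\end{equation}

Neither constant can be improved. Place one state at each vertex of a simplex, and let $J$ be its barycenter. Then $M=m$ at each vertex. The values of $\ell$ at the vertices have mean $1$, so Jensen's inequality gives $e^{\Sigma_q}=m$, and the upper bound is attained. Adding more and more states at $J$ approaches the lower bound.

Let now $q<1$, so that $\alpha>0$. Define
\begin{equation}
\Theta(J)=\inf_H\int_H M^\alpha d\mu ,
\end{equation}
where $H$ runs over the closed half-spaces with $J$ on their boundary. This is Tukey's half-space depth for the measure $M^\alpha\mu$. If $\ell(J)=1$, the set $\{\ell\ge\ell_*\}$ is such a half-space or is the whole space. On its intersection with $\Omega$ we have $\ell\ge M/m$, so $Z\ge m^{-\alpha}\Theta(J)$.

For the converse, let $H=\{h\ge0\}$ with $h$ affine and $h(J)=0$. The centroid is interior to $\mathcal B(J)$, so $\ell_*-th\in\mathcal B(J)$ for small $t>0$. Thus $\sup_\Omega h/M$ is finite. It is also positive, and we normalize it to $1$. Given $\varepsilon,\eta\in(0,1)$, choose $I'\in\Omega$ with $h(I')\ge\eta M(I')$ and put
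\[
J'=J+\varepsilon\,(I'-J)/M(I').
\]
Every $\ell\in\mathcal B(J)$ satisfies $|\ell(I')-1|\le M(I')$, so $J'\in U_\varepsilon(J)$. Moreover $h(J')\ge\eta\varepsilon$. Using $h/h(J')$ as a trial function at $J'$, we find
\[
e^{\Sigma_q(J')}\le(\eta\varepsilon)^{-\alpha}\int_HM^\alpha d\mu .
\]
Letting $\eta\to1$ and optimizing over $H$, we arrive at
\begin{equation}
m^{-\alpha}\Theta(J)\le e^{\Sigma_q(J)},\qquad
\inf_{J'\in U_\varepsilon(J)}e^{\Sigma_q(J')}\le\varepsilon^{-\alpha}\Theta(J).
\label{small}
\end{equation}

In the ThL we may take $\varepsilon=1/a_N$, at a cost $\alpha\ln a_N=o(a_N)$. Two successive displacements of sizes $\varepsilon$ and $\varepsilon'$ form one of size at most $\varepsilon+\varepsilon'+\varepsilon\varepsilon'$. Therefore:

\medskip\noindent{\bf Result 2.} {\it Every system satisfies (\ref{big}) for $q>1$, with optimal constants, and (\ref{small}) for $q<1$. For fixed $q\ne1$ and any sequence of systems, the ensembles are equivalent if and only if (\ref{equiv}) holds with $\Sigma_q$ replaced by $\ln\int M^\alpha d\mu$ when $q>1$, or by $\ln\Theta$ when $q<1$. Here $M$ and $\Theta$ are referred to $J'_N$.}\medskip

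For $q=1$, comparisons of the Legendre transform with half-space depth are known for log-concave measures \cite{BCh,Paf}. Result 2 makes no assumption on the shape of the states density.

It also shows where a nontrivial index can arise. Suppose that, after a linear rescaling, $\Omega$ lies in a fixed ball and contains a fixed ball around $J$. Then $M$ is bounded, and the criterion depends on $q\neq 1$ only through the sign of $q-1$. For $q>1$ it demands that $S_B$ be the maximal entropy to leading order, in agreement with the failure seen in \cite{TS}. Likewise, an overall factor $N^\tau$ or $\ln^\tau N$ in $W$, as in \cite{VG1,VG2}, cancels from every ensemble and cannot make its fluctuations small. A finite critical index different from $1$ requires unbounded $M$, as occurs when the integrals range over many orders of magnitude.

\subsection{The role of zero-order growth}

Let $\Omega=[0,\infty)^n$. For $n=1$ this only means that the energy is measured from its lowest value and is unbounded above. Let
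\[
V(J)=\mu\{I:\ I_i\le J_i\text{ for all }i\}
\]
be the Gibbs phase volume. Fix $J^0$ with positive components and $V(J^0)>0$, and consider all the states $J\ge J^0$. The {\it growth index} $D_V\in[0,\infty]$ is the infimum of the numbers $d$ for which there is a constant $C_d$ with
\begin{equation}
V(tJ)\le C_d\,t^d\,V(J)\qquad(t\ge1,\ J\ge J^0).
\label{growth}
\end{equation}

Let $q>1$ and $\nu=1/(q-1)$. Here $\mathcal B(J)$ consists of the convex combinations of $1$ and the ratios $I_i/J_i$. Hence $M=\max(1,I_1/J_1,\dots,I_n/J_n)$, and
\begin{equation}
\int M^{-\nu}d\mu=\nu\int_1^\infty V(tJ)\,t^{-\nu-1}dt\ \ge V(J).
\label{layer}
\end{equation}
If $\nu>D_V$, we insert (\ref{growth}) with $d<\nu$. Then (\ref{big}) shows that $\Sigma_q-\ln V$ is bounded.

Conversely, suppose that this difference is bounded. Then the last integral in (\ref{layer}) is at most $CV(J)$ for all $J\ge J^0$. We follow the classical argument for Matuszewska indices \cite{BGT}. Put
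\[
F(t)=\int_t^\infty V(uJ)\,u^{-\nu-1}du .
\]
The bound at the state $tJ$ reads $F(t)\le Ct^{-\nu}V(tJ)=-CtF'(t)$ for almost every $t\ge1$. Consequently
\[
\nu^{-1}t^{-\nu}V(tJ)\le F(t)\le t^{-1/C}F(1)\le Ct^{-1/C}V(J),
\]
where the first inequality holds because $V$ is monotone. Thus $D_V\le\nu-1/C<\nu$, and we have proved:

\medskip\noindent{\bf Result 3.} {\it Let $\Omega=[0,\infty)^n$ and $q>1$. The difference $\Sigma_q(J)-\ln V(J)$ is nonnegative, and it is bounded on $J\ge J^0$ if and only if $q<1+1/D_V$. This happens for some $q>1$ exactly when the growth is at most potential, $D_V<\infty$. It happens for all $q>1$ exactly when the growth is of zero order, $D_V=0$.}\medskip

The condition $D_V=0$ is the analogue, for the phase volume, of the zero-order divergency of \cite{VG1}. It is therefore not necessary for the Tsallis Statistic. It describes the systems that place no restriction on $q>1$.

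\subsection{The bordering systems in the Thermodynamic Limit}

From now on the integrals are positive, and $\Omega$ need not be the whole orthant. Put $z_0=1$ and $z_i=I_i/J_i$. An affine function with $\ell(J)=1$ has the form $\ell=\sum_{i=0}^nc_iz_i$ with $\sum c_i=1$. Let $Q$ be the sum of the absolute values of its negative coefficients. For $j=0,\dots,n$ we define the {\it sectors} and their integrals,
\begin{equation}
\Delta_j(r)=\{z_j\ge rz_i\ \text{for all }i\ne j\},\qquad
T_j(r)=\int_{\Delta_j(r)}z_j^\alpha\,d\mu .
\end{equation}

Let $q<1$, and let $c_j$ be the largest coefficient, so that $c_j\ge1/m$. If $Q>0$, at most $n$ coefficients are positive, and $1+Q\le nc_j$. Whether or not $Q$ vanishes, on $\Delta_j(m)$ we then have
\[
\ell\ge(c_j-Q/m)z_j\ge z_j/m .
\]
For an upper bound we use
\begin{equation}
\ell_j=mz_j-\sum_{i\ne j}z_i .
\label{ellj}
\end{equation}
This function is at most $mz_j$, and it is positive only inside $\Delta_j(1/m)$. Hence
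\begin{equation}
m^{-\alpha}\min_jT_j(m)\le e^{\Sigma_q(J)}\le m^{\alpha}\min_jT_j(1/m)\qquad(q<1).
\label{secsmall}
\end{equation}

Let $q>1$, and suppose that every $\Delta_j(2n)$ meets the support of $\mu$. A function $\ell$ with finite $Z$ is nonnegative on the support. If $c_j<0$, evaluating $\ell$ at a point of the support in $\Delta_j(2n)$ gives $|c_j|\le(1+Q)/2n$. There are at most $n$ such coefficients, so $Q\le1$ and $\ell\le2\max_iz_i$. For an upper bound we use
\begin{equation}
\bar\ell=\frac1m\sum_{i=0}^nz_i\ \ge\ \frac1m\max_iz_i .
\label{ellbar}
\end{equation}
Since the sectors $\Delta_j(1)$ cover the orthant,
\begin{equation}
2^{\alpha}\max_jT_j(1)\le e^{\Sigma_q(J)}\le m^{1-\alpha}\max_jT_j(1)\qquad(q>1).
\label{secbig}
\end{equation}
Thus the optimization over all temperatures reduces to $n+1$ microcanonical integrals. {\it The smallest of them decides for $q<1$, and the largest for $q>1$.}

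We now state the scaling hypothesis. Let $L_N\to\infty$, and use the representation $y_i=(\ln I_i)/L_N$. Let $\rho_N$ be the measure of the states in these variables. We assume that all the $\rho_N$ are carried by a fixed compact set. We also assume that there are a compact convex set $K$ with interior points, and a continuous function $s$ on $K$, such that
\begin{equation}
\limsup_N\frac{\ln\rho_N(F)}{a_N}\le\sup_{F\cap K}s,\qquad
\liminf_N\frac{\ln\rho_N(G)}{a_N}\ge\sup_{G\cap K}s
\label{LD}
\end{equation}
for closed $F$ and open $G$. In words, the entropy at $y$ is $S_B=a_Ns(y)$ to leading order. Potential growth, $W\simeq N^{s(y)}$, corresponds to $a_N=L_N=\ln N$. Logarithmic growth over the same range of the integrals corresponds to $a_N=\ln\ln N$.

Let the coordinates $x_N$ of $J_N$ tend to an interior point $x$ of $K$. We allow the index to depend on $N$, and suppose that
\begin{equation}
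(q_N-1)\,a_N/L_N\ \to\ \lambda\in[-\infty,\infty].
\label{lambda}
\end{equation}
Write $v=y-x$ and $v_0=0$, and define
\[
\Gamma_j=\{v:\ v_j\ge v_i\ \text{for }i=0,\dots,n\},\qquad
\sigma_j(\theta)=\max_{v\in\Gamma_j,\ x+v\in K}\,[s(x+v)+\theta v_j].
\]
The $\Gamma_j$ are the sectors of a tropical hyperplane, which are known to describe logarithmic limits of half-spaces \cite{Jos,DY}. Note that $\sigma_j\ge s(x)$ and that $\sigma_0$ does not depend on $\theta$. With $1/(\pm\infty)=0$, we put
\begin{equation}
s_\lambda(x)=
\begin{cases}
\min_j\sigma_j(-1/\lambda),&\lambda<0,\\
\sigma_0,&\lambda=0,\\
\max_j\sigma_j(-1/\lambda),&\lambda>0 .
\end{cases}
\label{slambda}
\end{equation}

Suppose first that $\lambda\ne0$, and put $\theta=-1/\lambda$. Then $\alpha L_N/a_N\to\theta$. Hence $z_j^\alpha=\exp[a_N(\theta v_j+o(1))]$ uniformly, and the constants in (\ref{secsmall}) and (\ref{secbig}) are $e^{o(a_N)}$. For fixed $r,\eta>0$ and large $N$,
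\[
\{v_j-v_i>\eta\ \ \forall i\ne j\}\subset\Delta_j(r)\subset\{v_j-v_i\ge-\eta\ \ \forall i\ne j\}.
\]
By covering with small boxes, (\ref{LD}) extends to integrals of $e^{a_N\theta v_j}$, with $s$ replaced by $s+\theta v_j$. We apply this to the open and the closed set above, and let $\eta\to0$.

The upper estimate tends to $\sigma_j(\theta)$ by compactness. The lower estimate has the same limit. Indeed, $K$ is convex and $x$ is interior, so any admissible $v$ can be joined within $K$ to a point of the open sector, and $s$ is continuous. Hence
\[
a_N^{-1}\ln T_j(r)\to\sigma_j(\theta).
\]
The lower bound in (\ref{LD}) also shows that every $\Delta_j(2n)$ meets the support for large $N$. Equations (\ref{secsmall}) and (\ref{secbig}) now give $\Sigma_{q_N}(J_N)/a_N\to s_\lambda(x)$.

Suppose next that $\lambda=0$, which includes Boltzmann--Gibbs. For any $\varepsilon>0$, $q_N$ eventually lies between the two indices $1\pm\varepsilon L_N/a_N$. By Result 1, all limit points of $\Sigma_{q_N}/a_N$ lie between $s_{-\varepsilon}(x)$ and $s_\varepsilon(x)$. Let $\varepsilon\to0$ and $j\ge1$. Then $\sigma_j(1/\varepsilon)\to\infty$, because positive values of $v_j$ are admissible. Also $\sigma_j(-1/\varepsilon)$ tends to a maximum over points with $v_j=0$, and these belong to $\Gamma_0$. Both bounds therefore tend to $\sigma_0$.

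The convergence holds for every sequence $x_N\to x$. Hence it is locally uniform in the interior of $K$, and $s_\lambda$ is continuous there. The displacement allowed in (\ref{equiv}) changes each $J_i$ by a factor $1+o(1)$, so it does not affect the limit.

It remains to examine the probability of the shell $A_\delta=\{\max_i|y_i-x_i|<\delta\}$. Equation (\ref{Pi}) and the uniform convergence bound its exponent from above by $s(x)-s_\lambda(x)+o_\delta(1)$.

For the lower bound, take the ensemble (\ref{ellj}) with the minimizing $j$ if $\lambda<0$, and the ensemble (\ref{ellbar}) if $\lambda>0$. Their weights are at least $1$ on $\Delta_j(m)$ and on $\Delta_0(m)$, respectively. By (\ref{LD}), the part of either sector inside $A_\delta$ has measure at least $e^{a_N(s(x)-o(1))}$, while $Z\le e^{a_N(s_\lambda(x)+o(1))}$. For $\lambda=0$ we use Result 1 with the index $1+\varepsilon L_N/a_N$ and let $\varepsilon\to0$. We have proved:

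\medskip\noindent{\bf Result 4.} {\it Under (\ref{LD}) and (\ref{lambda}), at every interior point $x$ of $K$,
\begin{equation}
\frac{\Sigma_{q_N}(J_N)}{a_N}\to s_\lambda(x)\ge s(x),\qquad
\lim_{\delta\to0}\lim_{N\to\infty}\frac{\ln\Pi_{q_N}(A_\delta)}{a_N}=s(x)-s_\lambda(x),
\end{equation}
where the inner limit may be read as either the upper or the lower limit. The ensembles are equivalent if and only if $s_\lambda(x)=s(x)$. Otherwise, no choice of the canonical parameters gives a small shell around $x$ more than an exponentially small probability on the scale $a_N$.}\medskip

There is also a criterion for full concentration. Suppose that $\lambda\ne0$ and that the maxima $\sigma_j(-1/\lambda)$ are attained only at $v=0$. This is required for one $j$ if $\lambda<0$, and for all $j$ if $\lambda>0$. For the corresponding ensemble (\ref{ellj}) or (\ref{ellbar}), the same upper estimate on the closed complement of $A_\delta$ gives an exponent strictly below $s(x)$, while $Z\ge e^{a_N(s(x)-o(1))}$. Thus $\Pi_{q_N}(A_\delta)\to1$ for every $\delta>0$. By Result 1, this persists for every smaller $\lambda$.

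\subsection{The critical index}

The equation $s_\lambda(x)=s(x)$ can be solved explicitly. For $j\ge1$, introduce the largest slope of the entropy in the sector $j$,
\begin{equation}
D_j=\sup\left\{\frac{s(x+v)-s(x)}{v_j}:\ v\in\Gamma_j,\ v_j>0,\ x+v\in K\right\}.
\end{equation}
The admissible points with $v_j=0$ are limits of those with $v_j>0$. Hence $\sigma_j(-1/\lambda)=s(x)$ if and only if $D_j\le1/\lambda$.

Call $x$ {\it normal} if $s(y)\le s(x)$ for all $y\in K$ with $y\le x$ componentwise, that is, if $\sigma_0=s(x)$. Call it {\it anomalous} otherwise. Put
\begin{equation}
D=\max(0,D_1,\dots,D_n)\ \ \text{(normal)},\qquad
D=\min(D_1,\dots,D_n)\ \ \text{(anomalous)}.
\label{D}
\end{equation}
By (\ref{slambda}), a normal state admits every $\lambda\le0$, and it admits $\lambda>0$ exactly when $D\le1/\lambda$. An anomalous state admits no $\lambda\ge0$, and it admits $\lambda<0$ exactly when $D\le1/\lambda$.

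Suppose in addition that $s$ is concave, and differentiable at $x$ with gradient $g$. Then $x$ is normal exactly when all $g_i\ge0$. The difference quotients increase to the directional derivative as the step shrinks, so
\[
D_j=\sup\{g\cdot v:\ v_j=1,\ v_i\le1\}=
\begin{cases}\sum_ig_i&\text{if }g_i\ge0\text{ for all }i\ne j,\\ +\infty&\text{otherwise.}\end{cases}
\]
Assume further that no $g_i$ vanishes, and consider a sector with $D_j$ finite. For $1/\lambda>D_j$, the inequality $s(x+v)-s(x)\le g\cdot v$ shows that $\sigma_j(-1/\lambda)$ is attained only at $v=0$. The same holds for $\sigma_0$ at a normal state. The criterion for full concentration therefore applies.

For potential growth we have $\lambda=q-1$ and $g_i=I_i\,\partial S_B/\partial I_i$, where $S_B=s\ln N$. Collecting these facts:

\medskip\noindent{\bf Result 5.} {\it Assume (\ref{LD}) with $a_N=L_N=\ln N$, let $x$ be interior to $K$, and let $q$ be fixed. At an anomalous state with $D\ge0$, no index is valid. At every other state the ensembles are equivalent if and only if
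\begin{equation}
q\le q_c=1+\frac1D ,
\end{equation}
with $D$ given by (\ref{D}), $1/0=\infty$ and $1/\infty=0$.

If $s$ is concave and differentiable at $x$, valid indices exist in exactly two cases: all the $g_i$ are nonnegative, or exactly one is negative and $\sum_i g_i<0$. In both cases
\begin{equation}
q_c=1+\frac{1}{I\cdot\nabla S_B}.
\end{equation}
If moreover no $g_i$ vanishes, then for every $q<q_c$ there are $q$-ensembles in which $y\to x$ in probability.}\medskip

This corrects the restriction $|(1-q)I\cdot\nabla S_B|<1$ of \cite{VG1}. At a normal state with concave $s$, that restriction gives the true upper threshold, but its lower bound on $q$ is unnecessary. At an anomalous state the inequality is reversed. There Boltzmann--Gibbs fails at all temperatures, and only a sufficiently abrupt Tsallis cut-off can succeed.

Let us consider some examples. In each of them (\ref{LD}) follows by summing the degeneracies.

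\begin{itemize}
\item {\it Oscillators.} Take $n$ groups of $d_i$ modes, and let $I_i\le N$ be one plus the number of quanta in the group $i$. Then $K=[0,1]^n$ and $s=\sum d_iy_i$, so $q_c=1+1/\sum d_i$. This agrees with the normalizability bound of the untruncated system \cite{LB,T09}, although here the spectrum is finite and all indices give normalizable distributions.

\item {\it Two scales.} Take two oscillators with quanta $1$ and $\lfloor\sqrt N\rfloor$, and let $I=1+E\le N$. Then $s=\max(y,2y-\frac12)$ on $[0,1]$. For $0<x<\frac12$ the local slope would suggest $q_c=2$. The true value is $q_c=1+(1-x)/(\frac32-x)$, which is smaller. Thus a local criterion, such as the sign of a curvature tensor, cannot decide equivalence in general.

\item {\it Hydrogen.} Take the levels $k\le N$, of degeneracy $k^2$, with binding energy $I=k^{-2}$. Then $K=[-2,0]$ and $s=-3y/2$, so $q_c=1/3$. For $1/3<q<1$ the best probability of the shell at $x$ has exponent $\frac32|x|-\min(3,\alpha|x|)<0$. The Tsallis cut-off is known to make the partition function of hydrogen finite for $q<1$ \cite{LST}. We see that describing its Rydberg states requires $q\le1/3$.

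\item {\it Composite systems.} For hydrogen together with one oscillator, with both energies specified, $g=(-\frac32,1)$ and $q_c=-1$. For two hydrogen atoms with separately specified energies, two components of $g$ are negative. No index is then valid, although each atom alone admits every $q\le1/3$.
\end{itemize}

\section{Final Remarks}

We have replaced the steepest descent analysis of the Tsallis ensemble by two-sided inequalities valid at finite size. They show that the microcanonical description fixes a {\it critical} entropic index, below which all indices are valid.

The validity of the Tsallis Statistic is not confined to zero-order growth. Under (\ref{LD}), if $a_N/L_N\to0$, every fixed index has $\lambda=0$ and performs exactly as Boltzmann--Gibbs does. If $a_N/L_N\to\infty$, only the sign of $q-1$ matters. The value of $q$ matters precisely in the potential class, the one left open in \cite{VG1}. All our criteria depend on the states density alone, and the examples are integrable, so equivalence does not require the system to be at the threshold of chaos.

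Results 1 and 2 allow integrals of either sign and need no scaling hypothesis. Results 4 and 5 need positive integrals and the hypothesis (\ref{LD}). They resolve the integrals on a logarithmic scale, which is the scale on which a potential system has its leading entropy. They do not assert that the relative fluctuations of $I$ itself vanish.

The valid fixed indices are collected in the following table.

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
{\bf Growth} & {\bf Scales} & {\bf Normal state} & {\bf Anomalous state}\\ \hline
Super-potential & $a_N\gg L_N$ & $q\le1$ & $q<1$ if $D\le0$; else none\\ \hline
Potential & $a_N=L_N$ & $q\le1+1/D$ & $q\le1+1/D$ if $D<0$; else none\\ \hline
Sub-potential & $a_N\ll L_N$ & all $q$ & none\\ \hline
\end{tabular}
\end{center}

{\small Table 1. Indices for which the Tsallis and microcanonical ensembles are equivalent under (\ref{LD}), with $D$ given by (\ref{D}). The state is interior to $K$ and is not a global maximum of $s$. At a global maximum every index is valid.}

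\end{document}
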